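\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\sigma_{\mathrm{ess}}}
\newcommand{\me}{m_{\mathrm{ess}}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

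\title{The essential spectrum of semibounded spin-boson type models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Hamiltonians of Dam and Møller, in which a qubit is coupled to a bosonic field through powers of field operators up to degree $2n$. We assume only that the Hamiltonian is bounded from below. The degree is arbitrary, the field may be massless, and the field operators need not commute. We prove essential selfadjointness and find the whole essential spectrum of the Hamiltonian and of its two fiber operators $F_{\pm\eta}$. It is given by $\se(F_\eta)=\sigma(F_{-\eta})+\se(\omega)$, except for an explicit class of critical massive models, where this formula is false and the spectrum is a half line. For infrared regular models that are not critical, we also prove that ground states exist and decay in the boson number like $\exp(-cN^{(n+1)/2n})$. This exponent is optimal for every $n\geq 2$.
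\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is a qubit interacting with a bosonic field through terms $\alpha_j(\sigma_x\otimes\varphi(f_j))^j$, $1\leq j\leq 2n$. Dam and Møller \cite{DM} used the spin-parity symmetry to split such a Hamiltonian into two fiber operators, and proved an HVZ theorem for the fibers at arbitrary coupling. They assume a sign condition on the coefficients and regularity of the $f_j$ relative to the boson energy $\omega$. For $n>2$ their proofs rest on hypercontractivity, so they also need a massive field and real coupling functions. Their theorem bounds the essential spectrum from below and exhibits a subset of it. It identifies the whole set when $\se(\omega)$ contains a long enough interval.

We remove these restrictions and compute the essential spectrum of every member of the family that is bounded from below. The result is an exact formula, together with the complete list of models for which the formula fails.

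Higher order perturbations were studied earlier in \cite{Hidaka}, \cite{MS} and \cite{Takaesu}, and the purely quadratic model is analysed in \cite{Asahara}. HVZ theorems for massive fields with $\se(\omega)$ a half line can be found in \cite{DG} and \cite{GP}. The result closest to our formula is due to Georgescu \cite{Georgescu}, who proved $\se(H)=\sigma(H)+\sigma(\omega)$ for Hamiltonians affiliated in a suitable way to a certain $C^*$-algebra. His framework requires that $\omega$ has positive mass and no eigenvalue of finite multiplicity. The papers \cite{GP} and \cite{Georgescu} allow interactions with infinitely many modes, which we do not consider.

We first characterise the semibounded models and prove that they are essentially selfadjoint. Elementary commutator estimates take the place of hypercontractivity. We then prove the HVZ theorem. One inclusion uses the familiar Weyl sequences obtained by adding a boson (see \cite{Arai}). For the other we remove a boson, an idea which also underlies \cite{Georgescu}. We only remove bosons orthogonal to all the $f_j$, so no estimate on the interaction is needed. For this reason the argument extends to general polynomial interactions.

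The HVZ theorem in \cite{DM} also orders the ground state energies of the two fibers, under a reality condition. We extend this part to all semibounded models and show by an example that here the reality condition cannot be dropped.

Finally we treat ground states of infrared regular models. In \cite{DM} they are shown to exist for massless fields over $L^2(\RR^\nu)$ when $n\leq 2$, and to have all moments of the number operator. We prove existence for every $n$ and every one-boson space, following the compactness strategy of \cite{Gerard} and \cite{DM}. We also replace the moment bounds by stretched exponential decay with the optimal exponent. For a single anharmonic oscillator, decay with this exponent is known from the Gelfand--Shilov estimates in \cite{CGR}. For linear coupling the decay is faster \cite{DM2}, and at weak coupling the infrared condition can be relaxed \cite{HH,HHS}. We do not try to relax it here.

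\section{Notation and definitions}
Let $\cH\neq\{0\}$ be a separable Hilbert space, with inner product linear in the second entry. Throughout, $\omega$ is a selfadjoint, nonnegative and injective operator on $\cH$, and
\[
m=\inf\sigma(\omega),\qquad \me=\inf\se(\omega).
\]
On the bosonic Fock space $\cF_b(\cH)$ we use the vacuum $\Omega$ and the standard operators $a(g)$, $a^\dagger(g)$, $\Gamma(\cdot)$, $d\Gamma(\cdot)$ and $\varphi(g)=\overline{a(g)+a^\dagger(g)}$. Thus $[\varphi(u),\varphi(v)]=2i\im\langle u,v\rangle$. We write
\[
N=d\Gamma(1),\qquad T=d\Gamma(\omega).
\]
Let $\cN$ be the space of finite particle vectors and put
\[
\cS=\bigcap_{k}\cD(N^k),\qquad \cC=\cS\cap\cD(T),\qquad \cC_0=\cN\cap\cD(T).
\]
The same symbols are used for the corresponding operators and subspaces of $\cK=\CC^2\otimes\cF_b(\cH)$. Inequalities between unbounded operators are meant as forms on $\cC$. The letter $C$ denotes positive constants which may change from place to place.

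We collect some standard facts. Field operators leave $\cS$ invariant and
\begin{equation}\label{eq:Nbound}
\|\varphi(g)^k\psi\|\leq(2\|g\|)^k\|(N+k)^{k/2}\psi\|.
\end{equation}
If $g\in\cD(\omega^{-1/2})$, then $a(g)$ and $\varphi(g)$ are $T^{1/2}$-bounded and $\varphi(g)^2$ is $T$-bounded (see \cite[Lemma 2.1]{DM}). If $P$ is an orthogonal projection of finite rank on $\cH$, then
\begin{equation}\label{eq:compact}
1-\Gamma(P)\leq d\Gamma(1-P)\qquad\text{and}\qquad\Gamma(P)(N+1)^{-1/2}\ \text{is compact}.
\end{equation}
Define $x_u(g)=2\re\langle u,g\rangle$ and the Weyl operators $W(g)=e^{-i\varphi(ig)}$. For $g\in\cD(\omega)$ the operator $W(g)$ leaves $\cC$ invariant, and
\begin{equation}\label{eq:Weyl}
\begin{aligned}
W(g)^*\varphi(u)W(g)&=\varphi(u)+x_u(g),\\
W(g)^*TW(g)&=T+\varphi(\omega g)+\langle g,\omega g\rangle.
\end{aligned}
\end{equation}
Moreover, $\Gamma(-1)W(g)=W(-g)\Gamma(-1)$, and $W(g)\to0$ weakly as $\|g\|\to\infty$.

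\section{The spin-boson model}
Fix $n\geq1$, $\eta\in\RR$, $\alpha\in\RR^{2n}$ and $f\in\cH^{2n}$. Without loss of generality we take $f_j=0$ whenever $\alpha_j=0$. Write $\varphi_j=\varphi(f_j)$, $x_j=x_{f_j}$ and $V=\sum_{j=1}^{2n}\alpha_j\varphi_j^j$. With the Pauli matrices $\sigma_x,\sigma_z$, the Hamiltonian and the fiber operator are
\[
H_\eta=\eta\sigma_z+T+\sum_{j=1}^{2n}\alpha_j(\sigma_x\varphi_j)^j,\qquad F_\eta=\eta\Gamma(-1)+T+V.
\]
They act in $\cK$ and $\cF_b(\cH)$ respectively, initially on $\cC$. We keep the same symbols for their closures. By \eqref{eq:Nbound}, $\cC_0$ is a core for both.

The spin-parity operator $\Pi=\sigma_z\otimes\Gamma(-1)$ commutes with $H_\eta$. Let $\cK_\pm=\ker(\Pi\mp1)$. By \cite[Lemma 5.1]{DM} there are unitary maps $\cK_\pm\to\cF_b(\cH)$ which preserve $N$ and $T$, send $\sigma_x\varphi(u)$ to $\varphi(u)$, and send $H_\eta$ to $F_{\pm\eta}$. Hence $H_\eta\cong F_\eta\oplus F_{-\eta}$.

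We shall use three hypotheses. The HVZ theorem needs only the first.

\begin{hyp}\label{H1}
$T+V$ is bounded from below on $\cC_0$.
\end{hyp}

\begin{hyp}\label{H2}
$\langle f_i,\chi(\omega)f_j\rangle\in\RR$ for all $i,j$ and all bounded real Borel functions $\chi$.
\end{hyp}

\begin{hyp}\label{H3}
$f_j\in\cD(\omega^{-1})$ for all $j$.
\end{hyp}

\noindent Hypothesis \ref{H3} is automatic when $m>0$.

\begin{defn}
The model is \textbf{stable} if $\theta T+V$ is bounded from below on $\cC_0$ for some $\theta\in(0,1)$. It is \textbf{critical} if Hypothesis \ref{H3} holds and
\begin{equation}\label{eq:critical}
4\alpha_2\langle f_2,\omega^{-1}f_2\rangle=-1,\qquad\re\langle f_j,\omega^{-1}f_2\rangle=0\quad\text{for all }j\neq2.
\end{equation}
\end{defn}

\begin{ex}
(1) Every model with real parameters which satisfies Hypothesis 1 of \cite{DM} is stable. Indeed, $\sum_{j\geq2}\alpha_j\varphi_j^j$ and $\frac12T+\alpha_1\varphi_1$ are then bounded from below by \cite[Lemmas 2.1 and 4.1]{DM}.

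(2) Let $\cH=L^2(\RR^\nu)$, $\omega(k)=|k|$ and $\alpha_{2n}>0$, and let all coupling functions equal $|k|^{-a/2}1_{\{|k|\leq\Lambda\}}$. This model is stable for all $n$ and all $a<\nu$. The results of \cite{DM} require $n\leq2$ and $a<\nu-1$.

(3) Let $n\geq2$, $0\neq f_2\in\cD(\omega^{-1})$, $4\alpha_2\langle f_2,\omega^{-1}f_2\rangle=-1$, $f_{2n}=if_2$ and $\alpha_{2n}=1$, and let the other terms vanish. This model is critical, and it satisfies Hypothesis \ref{H1} by the next proposition.
\end{ex}

Let $J_+$ be the set of even $j\geq4$ with $\alpha_j>0$ and let $J_-=\{3,\dots,2n\}\setminus J_+$. For $g\in\cD(\omega)$ define
\[
q(g)=\langle g,\omega g\rangle+\alpha_2x_2(g)^2,\qquad q_M(g)=q(g)+M\sum_{j\in J_+}x_j(g)^2.
\]
Our results are the following.

\begin{prop}\label{P:structure}
Hypothesis \ref{H1} holds if and only if both of these conditions hold:
\begin{enumerate}
\item[\textup{(A)}] For each $j\in J_-$, the vector $f_j$ lies in the real span of $\{f_i\mid i\in J_+,\ i>j\}$.
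\item[\textup{(B)}] There is $M>0$ such that $x_1(g)^2\leq Mq_M(g)$ for all $g\in\cD(\omega)$.
\end{enumerate}
A model satisfying Hypotheses \ref{H1} and \ref{H3} is either stable or critical, and not both.
\end{prop}

\begin{prop}\label{P:sa}
Assume Hypothesis \ref{H1}. Then $F_\eta$ and $H_\eta$ are essentially selfadjoint on $\cC_0$. Their closures have domain
\begin{equation}\label{eq:domain}
\cD(T)\cap\bigcap_{j=1}^{2n}\cD(\varphi_j^j)
\end{equation}
if and only if the model is stable.
\end{prop}

\noindent We write $E_\eta=\inf\sigma(H_\eta)$ and $\cE_\eta=\inf\sigma(F_\eta)$. The next theorem is the main result.

\begin{thm}[HVZ]\label{T:HVZ}
Assume Hypothesis \ref{H1}.
\begin{enumerate}
\item[\textup{(1)}] If $m=0$ or the model is not critical, then
\begin{equation}\label{eq:HVZ}
\se(F_\eta)=\sigma(F_{-\eta})+\se(\omega),\qquad\se(H_\eta)=\sigma(H_\eta)+\se(\omega).
\end{equation}
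\item[\textup{(2)}] If $m=0$ or the model is critical, then $\sigma(F_\eta)=\sigma(F_{-\eta})=\sigma(H_\eta)=[E_\eta,\infty)$.
\end{enumerate}
In particular, \eqref{eq:HVZ} fails exactly when $m>0$ and \eqref{eq:critical} holds.
\end{thm}

Equation \eqref{eq:HVZ} gives $\inf\se(F_\eta)=\cE_{-\eta}+\me$ for both signs of $\eta$. The corresponding general statement in \cite[Theorem 3.4]{DM} is the lower bound $\min\{\cE_{-\eta}+\me,\cE_\eta+m+\me\}$. The subsets of the essential spectrum found there arise by iterating \eqref{eq:HVZ}. Note also that part (2) covers every massless $\omega$, even a compact one.

Apart from the critical case, the theorem does not depend on the form of the interaction.

\begin{thm}\label{T:general}
Let $I$ be a noncommutative polynomial in $\sigma_z$ and finitely many operators $\sigma_x\varphi(u_1),\dots,\sigma_x\varphi(u_d)$, and assume $I$ is symmetric on $\cC$. Assume that $\theta T+I$ is bounded from below for some $\theta\in(0,1]$, with $\theta<1$ if $m>0$. Let $H$ be the Friedrichs extension of $T+I$ and let $H^\pm$ be its restriction to $\cK_\pm$. Then
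\[
\se(H^\pm)=\sigma(H^\mp)+\se(\omega).
\]
If $m=0$, then $\sigma(H^\pm)=[\inf\sigma(H),\infty)$.
\end{thm}

Next we compare the two fibers.

\begin{thm}\label{T:unique}
Assume Hypotheses \ref{H1} and \ref{H2}.
\begin{enumerate}
\item[\textup{(1)}] If $\eta\neq0$ and $E_\eta$ is an eigenvalue of $H_\eta$, then it is simple and the eigenvector belongs to the fiber $F_{-|\eta|}$.
\item[\textup{(2)}] $E_\eta=\cE_{-|\eta|}\leq\cE_{|\eta|}$. The inequality is strict if and only if $\eta\neq0$, $m>0$ and the model is not critical.
\end{enumerate}
Without Hypothesis \ref{H2} both statements are false, even for stable models with $\cH=\CC$ and $n=2$.
\end{thm}

The last result concerns existence and decay of ground states. It needs no reality condition.

\begin{thm}\label{T:GS}
Assume Hypotheses \ref{H1} and \ref{H3}, and let $\gamma=\frac{n+1}{2n}$.
\begin{enumerate}
\item[\textup{(1)}] $E_\eta$ is an eigenvalue of $H_\eta$ of finite multiplicity if and only if the model is not critical.
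\item[\textup{(2)}] If the model is not critical, there is $c>0$ such that all ground states of $H_\eta$ lie in $\cD(e^{cN^\gamma})$.
\item[\textup{(3)}] Assume the model is not critical, $n\geq2$, $0\neq f_{2n}\in\cD(\omega)$ and $\langle f_j,f_{2n}\rangle\in\RR$ for all $j$. Then no ground state lies in $\cD(e^{cN^\gamma})$ for all $c>0$.
\end{enumerate}
\end{thm}

\section{Important estimates}
The first two lemmas control products of field operators which need not commute. In both, $X=\varphi(u)$, $Y=\varphi(v)$, $[X,Y]=ic$ and $\psi\in\cS$.

\begin{lem}\label{L:words}
Let $w$ be a word of length at most $k$ in $X$ and $Y$. Then
\[
\|w\psi\|\leq C(\|X^k\psi\|+\|Y^k\psi\|+\|\psi\|),
\]
where $C$ depends only on $k$ and an upper bound for $|c|$. Consequently, if $u$ is a real linear combination of $u_1,\dots,u_d$, then $\|\varphi(u)^k\psi\|\leq C(\sum_i\|\varphi(u_i)^k\psi\|+\|\psi\|)$.
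\end{lem}

\begin{proof}
We use induction on $k$, the case $k\leq1$ being trivial. Let $K$ be the maximum of $\|w\psi\|$ over words of length less than $k$. It obeys the desired bound by the induction hypothesis and the spectral theorem.

Reordering a word changes it by a combination of words which are two letters shorter. It is therefore enough to bound $t_a=\|X^aY^{k-a}\psi\|^2$ for $0\leq a\leq k$. For $0<a<k$, reordering a word of length $2k$ gives
\[
t_a\leq|\langle X^{a-1}Y^{k-a+1}\psi,X^{a+1}Y^{k-a-1}\psi\rangle|+CK^2\leq\tfrac12(t_{a-1}+t_{a+1})+CK^2.
\]
So $a\mapsto t_a+CK^2a^2$ is convex, and $t_a\leq\max\{t_0,t_k\}+CK^2k^2$. The last claim follows by expanding $(X+Y)^k$ and using induction on $d$.
\end{proof}

\begin{lem}\label{L:cross}
For integers $a\geq b\geq1$ we have $\re\langle X^{2a}\psi,Y^{2b}\psi\rangle\geq-C\|X^{a-b}\psi\|^2$.
\end{lem}

\begin{proof}
The symmetric operator $D=\frac12(XY+YX)$ satisfies $XY=D+ic/2$ and $XD=(D+ic)X$. Hence $X^{2b}Y^{2b}=\prod_{r=1}^{2b}(D+ic(r-\frac12))$, and
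\[
X^{2a}Y^{2b}=X^{a-b}\big(p_1(D)+ip_2(D)\big)X^{a-b}
\]
with real polynomials $p_1,p_2$, where $p_1$ is monic of degree $2b$. For large $C$ we have $p_1+C=|p_3|^2$ on $\RR$, with $p_3$ a complex polynomial. Thus $p_1(D)\geq-C$ on $\cS$, while $ip_2(D)$ has imaginary expectation values.
\end{proof}

The next lemma passes from a classical to a quantum lower bound. The operator $\omega_L$ in its proof is Krein's shorted operator.

\begin{lem}\label{L:quadratic}
Let $u_1,\dots,u_d\in\cH$ and $c_1,\dots,c_d\in\RR$. If $\langle g,\omega g\rangle+\sum_ic_ix_{u_i}(g)^2\geq0$ for all $g\in\cD(\omega)$, then $T+\sum_ic_i\varphi(u_i)^2$ is bounded from below.
\end{lem}

\begin{proof}
Let $P$ be the projection onto the complex span $L$ of the $u_i$. By density $P\cD(\omega)=L$, so there is a linear map $L\ni z\mapsto g_z\in\cD(\omega)$ with $Pg_z=z$. The number $\inf\{\langle g,\omega g\rangle\mid Pg=z\}$ is the squared distance from $\omega^{1/2}g_z$ to $\omega^{1/2}(\cD(\omega)\cap L^\perp)$. Hence it equals $\langle z,\omega_Lz\rangle$ for an operator $\omega_L\geq0$ on $L$.

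Let $(e_k)$ be an orthonormal basis of $L$ with $\omega_Le_k=\lambda_ke_k$. Since $\omega\geq P\omega_LP$,
\[
T\geq\sum_k\lambda_ka^\dagger(e_k)a(e_k)=\tfrac14\sum_k\lambda_k\big(\varphi(e_k)^2+\varphi(ie_k)^2-2\big).
\]
By assumption $\frac14\sum_k\lambda_k(x_{e_k}^2+x_{ie_k}^2)+\sum_ic_ix_{u_i}^2\geq0$ on $L$. Expand all vectors in a basis $(w_r)$ of $L$ over $\RR$. This function becomes $\sum_{r,s}S_{rs}x_{w_r}x_{w_s}$ with a real symmetric matrix $S\geq0$. The same expansion gives
\[
T+\sum_ic_i\varphi(u_i)^2+\tfrac12\sum_k\lambda_k\geq\sum_{r,s}S_{rs}\varphi(w_r)\varphi(w_s)\geq0.\qedhere
\]
\end{proof}

\begin{lem}\label{L:form}
Assume \textup{(A)} and \textup{(B)}, and let $u\in\cH$ satisfy $x_u^2\leq Cq_M$ on $\cD(\omega)$. Then
\begin{equation}\label{eq:form}
\varphi(u)^2+\varphi_1^2+\sum_{j\geq3}\varphi_j^{2\lceil j/2\rceil}\leq C(F_0+C).
\end{equation}
If the model is also stable, then
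\begin{equation}\label{eq:formstable}
T+\sum_{j=1}^{2n}|\varphi_j|^j\leq C(F_0+C).
\end{equation}
Both bounds also hold with $H_\eta$ in place of $F_0$.
\end{lem}

\begin{proof}
By (A) and Lemma \ref{L:words},
\begin{equation}\label{eq:sub}
\|\varphi_j^k\psi\|\leq C\Big(\sum_{i\in J_+,\,i>j}\|\varphi_i^k\psi\|+\|\psi\|\Big),\qquad j\in J_-,\ \psi\in\cS.
\end{equation}
Let $V_+=\sum_{i\in J_+}\alpha_i\varphi_i^i$. If $2k$ is the smallest even integer larger than $j\in J_-$, then \eqref{eq:sub} gives $\varphi_j^{2k}\leq C(V_++1)$. So $\varphi_j^j$ is infinitesimally form bounded by $V_+$. The same is true of $\varphi_i^2$ for $i\in J_+$.

For small $\delta>0$ we have $q_M-\delta x_u^2-2\delta x_1^2\geq0$. Lemma \ref{L:quadratic} gives
\[
T+\alpha_2\varphi_2^2\geq\delta\varphi(u)^2+2\delta\varphi_1^2-M\sum_{i\in J_+}\varphi_i^2-C.
\]
Adding the remaining terms of $V$, we get $F_0\geq\delta\varphi(u)^2+\delta\varphi_1^2+\frac12V_+-C$. This proves \eqref{eq:form}.

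In the stable case $(1-\theta)T\leq F_0+C$. All terms of $F_0$ other than $\alpha_2\varphi_2^2$ are then form bounded by $F_0$, and hence so is that term. This proves \eqref{eq:formstable}.

Diagonalising $\sigma_x$ turns $H_\eta-\eta\sigma_z$ into $F_0\oplus\Gamma(-1)F_0\Gamma(-1)$. The left sides of \eqref{eq:form} and \eqref{eq:formstable} commute with $\Gamma(-1)$, which gives the last claim.
\end{proof}

\section{Proof of Proposition \ref{P:structure} and Proposition \ref{P:sa}}

\begin{proof}[Proof of Proposition \ref{P:structure}]
Conditions (A) and (B) imply Hypothesis \ref{H1} by Lemma \ref{L:form}. Conversely, assume Hypothesis \ref{H1}. Then
\[
\mathsf e(g)=\langle W(g)\Omega,F_0W(g)\Omega\rangle=\langle g,\omega g\rangle+\sum_j\alpha_jp_j(x_j(g))
\]
is bounded from below on $\cD(\omega)$. Here $p_j(t)=\langle\Omega,(\varphi_j+t)^j\Omega\rangle$ is monic of degree $j$, with $p_1(t)=t$ and $p_2(t)=t^2+\|f_2\|^2$.

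Suppose (A) fails, and let $j$ be the largest index for which it does. Then $\alpha_j\neq0$ and $f_j$ is outside the real span of $\{f_i\mid i>j\}$. As $\cD(\omega)$ is dense, it contains $g$ with $x_j(g)\neq0$ and $x_i(g)=0$ for all $i>j$. The polynomial $t\mapsto\mathsf e(tg)$ has leading term $\alpha_jx_j(g)^jt^j$. Since $j\in J_-$, it is unbounded from below. This contradiction proves (A).

To prove (B), let $x=(x_j)_{j\in J_+}$, viewed as a real linear map on $\cD(\omega)$. Let $y\mapsto g_y$ be a real linear right inverse of $x$, defined on its range. For $h\in\ker x$, condition (A) gives $x_j(h)=0$ for all $j\geq3$. Writing $q(\cdot,\cdot)$ for the real bilinear form of $q$, we find
\[
\mathsf e(g_y+th)=\mathsf e(g_y)+t\big(2q(g_y,h)+\alpha_1x_1(h)\big)+t^2q(h).
\]
Hence $q(h)\geq0$ and $(2q(g_y,h)+\alpha_1x_1(h))^2\leq4(\mathsf e(g_y)-\inf\mathsf e)q(h)$. We use this first for $y=0$ and then for $y$ in a basis, and obtain
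\[
x_1(h)^2\leq Cq(h),\qquad q(g_y,h)^2\leq C|y|^2q(h).
\]
Any $g\in\cD(\omega)$ has the form $g_y+h$ with $y=x(g)$. Therefore $q(g)\geq\frac12q(h)-C|y|^2$ and $x_1(g)^2\leq C(q(h)+|y|^2)$. This gives (B).

Now assume Hypothesis \ref{H3} as well, and put $v_j=\omega^{-1/2}f_j$. The function
\[
\tilde{\mathsf e}(z)=\|z\|^2+\sum_j\alpha_jp_j(x_{v_j}(z))
\]
satisfies $\tilde{\mathsf e}(\omega^{1/2}g)=\mathsf e(g)$, so by density it is bounded from below on $\cH$. Let $v$ be the component of $v_2$ orthogonal to the real span of $\{v_j\mid j\in J_+\}$, with respect to $\re\langle\cdot,\cdot\rangle$.

Suppose $4\alpha_2\|v\|^2>-1$. Then there is $\theta_0\in(0,1)$ with
\[
\alpha_2x_2(g)^2\geq-\theta_0\langle g,\omega g\rangle-C|x(g)|^2.
\]
Also $x_1(g)^2\leq4\|v_1\|^2\langle g,\omega g\rangle$. So (B) holds with $\omega$ replaced by $\theta\omega$ for $\theta\in(\theta_0,1)$, and the model is stable.

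Suppose instead $4\alpha_2\|v\|^2\leq-1$. By (A), $\tilde{\mathsf e}(z+tv)-\tilde{\mathsf e}(z)$ equals
\[
t^2\|v\|^2(1+4\alpha_2\|v\|^2)+t\big(x_v(z)+4\alpha_2\|v\|^2x_{v_2}(z)+\alpha_1x_{v_1}(v)\big).
\]
This is bounded from below in $t$, so both coefficients vanish for every $z$. Thus $4\alpha_2\|v\|^2=-1$, $v=v_2$ and $x_{v_j}(v_2)=0$ for $j\neq2$. This is \eqref{eq:critical}.

For a critical model put $g_0=\omega^{-1}f_2$. Equations \eqref{eq:Weyl} and \eqref{eq:critical} give
\begin{equation}\label{eq:invariance}
W(tg_0)^*F_0W(tg_0)=F_0,\qquad W(tg_0)^*H_\eta W(tg_0)=H_\eta,\qquad t\in\RR.
\end{equation}
The expectation of $T$ in $W(tg_0)\Omega$ is unbounded in $t$, so the model is not stable.
\end{proof}

The next argument is in the spirit of Wienholtz' theorem for semibounded Schrödinger operators \cite{Wienholtz}.

\begin{lem}\label{L:esa}
Under Hypothesis \ref{H1}, $F_0$ is essentially selfadjoint on $\cC_0$.
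\end{lem}

\begin{proof}
Let $(F_0^*+\lambda)\psi=0$. We must show that $\psi=0$ if $\lambda>0$ is large. Testing against $r$-particle vectors shows that the component $\psi^{(r)}$ lies in $\cD(T)$ and that $(T+V+\lambda)\psi=0$ holds componentwise. In particular $\|T\psi^{(r)}\|$ grows at most polynomially in $r$. So $\psi_\eps=e^{-\eps N}\psi$ lies in $\cC$ for $\eps\in(0,1)$, and
\[
(T+V_\eps+\lambda)\psi_\eps=0,\qquad V_\eps=\sum_j\alpha_jZ_j^j,\qquad Z_j=e^\eps a(f_j)+e^{-\eps}a^\dagger(f_j).
\]
The constants below are independent of $\eps$, $\lambda$ and $\psi$. For $j\leq2$,
\[
|\langle\psi_\eps,(Z_j^j-\varphi_j^j)\psi_\eps\rangle|\leq C\eps\|(N+1)^{1/2}\psi_\eps\|^2\leq C\|\psi\|^2.
\]
For $j\geq3$ write $Z_j=\cosh(\eps)\varphi_j+i\eps^{1/2}Y$ with $Y=\eps^{-1/2}\sinh(\eps)\varphi(if_j)$. Put $k=\lceil j/2\rceil$. The commutator $[\varphi_j,Y]$ is bounded uniformly in $\eps$, and $\|Y^k\psi_\eps\|\leq C\|\psi\|$ by \eqref{eq:Nbound}. Now $Z_j^j-\varphi_j^j$ is a combination of words of length $j$ in $\varphi_j$ and $Y$, with coefficients of size $O(\eps^{1/2})$. Splitting each word in two and using Lemma \ref{L:words}, we get
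\[
|\langle\psi_\eps,(Z_j^j-\varphi_j^j)\psi_\eps\rangle|\leq C\eps^{1/2}(\|\varphi_j^k\psi_\eps\|^2+\|\psi\|^2).
\]
Together with \eqref{eq:form} this yields
\[
\langle\psi_\eps,(F_0+\lambda)\psi_\eps\rangle=\langle\psi_\eps,(V-V_\eps)\psi_\eps\rangle\leq C\eps^{1/2}\langle\psi_\eps,(F_0+C)\psi_\eps\rangle+C\|\psi\|^2,
\]
where $F_0+C\geq0$. Hence $(\lambda-C)\|\psi_\eps\|^2\leq C\|\psi\|^2$ for small $\eps$. Letting $\eps\to0$ gives $\psi=0$ when $\lambda>2C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:sa}]
It is enough to treat $F_0$, and only the statement on the domain remains. If $\cD(F_0)\subset\cD(T)$, then $T^2\leq C(F_0+C)^2$ by the closed graph theorem. Taking square roots gives $T\leq C(F_0+C)$, which is stability.

Assume now that $\theta T+V+C_0\geq0$ with $\theta\in(0,1)$. For $\psi\in\cC_0$ put
\[
\rho=\|F_0\psi\|+\|\psi\|+\sum_{j\in J_+}\|\varphi_j^{j-1}\psi\|.
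\]
By Lemma \ref{L:form} and \eqref{eq:sub}, $C\rho$ bounds $\|\varphi_1\psi\|$, $\|\varphi_2\psi\|$, and $\|\varphi_j^k\psi\|$ for $j\in J_-$ and $k\leq j$.

We use the pointwise annihilation operators of Appendix \ref{A:pull}. For $\phi\in\cN$,
\[
\langle T\psi,\phi\rangle=\int\omega(k)\langle a(k)\psi,a(k)\phi\rangle\,dk,\qquad\int\omega(k)^2\|a(k)\psi\|^2dk\leq\|T\psi\|^2.
\]
Take $\phi=(\theta T+V+C_0)\psi$. By \eqref{eq:CCR},
\[
a(k)\phi=(\theta\omega(k)+\theta T+V+C_0)a(k)\psi+\sum_jj\alpha_jf_j(k)\varphi_j^{j-1}\psi.
\]
The first term contributes a nonnegative amount, because $a(k)\psi\in\cC_0$ almost everywhere. The Cauchy--Schwarz inequality applied to the second gives $\re\langle T\psi,\phi\rangle\geq-C\rho\|T\psi\|$. Since $\phi=(F_0+C_0)\psi-(1-\theta)T\psi$, we conclude that $\|T\psi\|\leq C\rho$.

Suppose $\alpha_2<0$. By (B), $x_2(g)$ is a bounded real linear function of the pair $(\omega^{1/2}g,(x_j(g))_{j\in J_+})$. So there are $v\in\cH$ and $c_j\in\RR$ with
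\[
x_2(g)=x_v(\omega^{1/2}g)+\sum_{j\in J_+}c_jx_j(g),\qquad g\in\cD(\omega).
\]
This means $f_2-\sum_jc_jf_j=\omega^{1/2}v\in\cD(\omega^{-1/2})$. The square of the corresponding field operator is $T$-bounded, and Lemma \ref{L:words} gives $\|\varphi_2^2\psi\|\leq C\rho$.

For either sign of $\alpha_2$, let $J$ be the set of even $j\geq2$ with $\alpha_j>0$. We have bounded $T\psi$ and all terms of $V\psi$ with $j\notin J$, so $\|\sum_{j\in J}\alpha_j\varphi_j^j\psi\|\leq C\rho$. Expand the square and apply Lemma \ref{L:cross} to the cross terms. This gives $\|\varphi_j^j\psi\|\leq C\rho$ for $j\in J$. As $\varphi_j^{j-1}$ is infinitesimally $\varphi_j^j$-bounded, we arrive at
\[
\|T\psi\|+\sum_j\|\varphi_j^j\psi\|\leq C(\|F_0\psi\|+\|\psi\|).
\]
Hence $\cD(F_0)$ is contained in \eqref{eq:domain}. The operator $T+V$ is symmetric on \eqref{eq:domain} and $F_0$ is selfadjoint, so the two domains agree.
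\end{proof}

\section{Lemmas for the HVZ theorem}
In this section $H$ is as in Theorem \ref{T:general} and $E=\inf\sigma(H)$. Let $L$ be the complex span of $u_1,\dots,u_d$. For $h\in\cD(\omega)\cap L^\perp$, equation \eqref{eq:Weyl} gives
\begin{equation}\label{eq:cov}
W(h)^*HW(h)=H+\varphi(\omega h)+\langle h,\omega h\rangle
\end{equation}
on $\cC$. Note that $\cC$ is a form core for both $H$ and $W(h)^*HW(h)$.

\begin{lem}\label{L:massless}
If $m=0$, then $\sigma(H^\pm)=[E,\infty)$.
\end{lem}

\begin{proof}
Fix $\lambda>0$. Since $\omega$ is injective, $\Ran1_{(0,1/k)}(\omega)$ has infinite dimension for every $k$. It therefore contains $g_k\in L^\perp$ with $\langle g_k,\omega g_k\rangle=\lambda$. Then $\|\omega g_k\|^2\leq\lambda/k$ and $\|g_k\|^2\geq k\lambda$.

Taking $h=\pm2g_k$ in \eqref{eq:cov} gives $\pm2\varphi(\omega g_k)\leq H-E+4\lambda$. Put $R=(H-E+4\lambda)^{-1}$. The operator $R^{1/2}\varphi(\omega g_k)R^{1/2}$ extends from the dense subspace $R^{-1/2}\cC$ to an operator $B_k$ of norm at most $\frac12$. On that subspace $B_k\to0$ by \eqref{eq:Nbound}, so $B_k\to0$ strongly. For $H_k=W(g_k)^*HW(g_k)-\lambda$ we obtain
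\[
(H_k-E+4\lambda)^{-1}=R^{1/2}(1+B_k)^{-1}R^{1/2}\to R\quad\text{strongly}.
\]
Let $\chi\in C_c(\RR)$ satisfy $\chi(E)\neq0$, and choose $\psi$ with $\phi=\chi(H)\psi\neq0$. Then
\[
\|\chi(H-\lambda)W(g_k)\psi-W(g_k)\phi\|\to0.
\]
Moreover $\langle W(g_k)\phi,\Pi W(g_k)\phi\rangle=\langle W(2g_k)\phi,\Pi\phi\rangle\to0$. So the components of $W(g_k)\phi$ in $\cK_+$ and in $\cK_-$ both have norm tending to $\|\phi\|/\sqrt2$. It follows that $\chi(H^\pm-\lambda)\neq0$ for both signs. As $\chi$ was arbitrary, $E+\lambda\in\sigma(H^\pm)$.
\end{proof}

For the rest of the section let $m>0$. Then $mN\leq T\leq C(H+C)$, and these bounds extend to the form domain of $H$.

\begin{lem}\label{L:comm}
Let $h\in\cD(\omega)\cap L^\perp$ and $\psi\in\cD(H^2)$. Then $a^\dagger(h)\psi$ and $a(h)\psi$ lie in $\cD(H)$, and
\[
Ha^\dagger(h)\psi=a^\dagger(h)H\psi+a^\dagger(\omega h)\psi,\qquad Ha(h)\psi=a(h)H\psi-a(\omega h)\psi.
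\]
\end{lem}

\begin{proof}
The operator $\varphi(\omega h)$ is $(H+C)^{1/2}$-bounded. So the right side of \eqref{eq:cov} is selfadjoint on $\cD(H)$ and has $\cC$ as a form core. Hence \eqref{eq:cov} is an equality of selfadjoint operators. For $\phi\in\cD(H)$ and $t\in\RR$ this gives
\[
\langle H\phi,W(th)\psi\rangle=\big\langle\phi,W(th)\big(H+t\varphi(\omega h)+t^2\langle h,\omega h\rangle\big)\psi\big\rangle.
\]
Both $\psi$ and $H\psi$ lie in $\cD(N^{1/2})$, so we may differentiate at $t=0$:
\[
\langle H\phi,(a^\dagger(h)-a(h))\psi\rangle=\langle\phi,(a^\dagger(h)-a(h))H\psi+\varphi(\omega h)\psi\rangle.
\]
Now separate the parts which are linear and antilinear in $h$.
\end{proof}

\begin{lem}\label{L:easy}
$\sigma(H^\mp)+\se(\omega)\subset\se(H^\pm)$.
\end{lem}

\begin{proof}
Let $\mu\in\sigma(H^\mp)$, $\lambda\in\se(\omega)$ and $\eps>0$. Pick a unit vector $\psi$ in the range of $1_{[\mu-\eps,\mu+\eps]}(H^\mp)$. Since $\dim L<\infty$, there is an orthonormal sequence $h_k\in\cD(\omega)\cap L^\perp$ with $(\omega-\lambda)h_k\to0$.

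For $\phi\in\cD(N^{1/2})$ we have $\sum_k\|a(h_k)\phi\|^2\leq\|N^{1/2}\phi\|^2$. Hence $a(h_k)\phi\to0$ and $\|a^\dagger(h_k)\phi\|\to\|\phi\|$. So the vectors $a^\dagger(h_k)\psi\in\cK_\pm$ tend weakly to $0$ and their norms tend to $1$. By Lemma \ref{L:comm},
\[
(H-\mu-\lambda)a^\dagger(h_k)\psi=a^\dagger(h_k)(H-\mu)\psi+a^\dagger((\omega-\lambda)h_k)\psi.
\]
The norm of the right side has limit at most $\eps$. Thus $\mu+\lambda$ is within distance $\eps$ of $\se(H^\pm)$.
\end{proof}

\begin{lem}\label{L:hard}
$\se(H^\pm)\subset\sigma(H^\mp)+\se(\omega)$.
\end{lem}

\begin{proof}
Let $\mu\in\se(H^\pm)$. Choose orthonormal vectors $\psi_k\in\Ran1_{[\mu-1/k,\mu+1/k]}(H^\pm)$, and $\Lambda>0$ such that $\|T^{1/2}\psi_k\|^2\leq\Lambda/2$ for all $k$.

Fix $\eps>0$ and partition $[0,\Lambda]$ into finitely many intervals of length at most $\eps$. Let $\Delta_r$ run through those intervals for which $1_{\Delta_r}(\omega)$ has infinite rank. The closure of $\Delta_r$ contains a point $\lambda_r\in\se(\omega)$. Let $Q_r$ be the projection onto $\Ran1_{\Delta_r}(\omega)\cap L^\perp$ and let $Q=\sum_rQ_r$. Then $P=1_{[0,\Lambda]}(\omega)-Q$ is a projection of finite rank. By \eqref{eq:compact} we have $\Gamma(P)\psi_k\to0$ and $1-\Gamma(P)\leq d\Gamma(Q)+T/\Lambda$. Therefore
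\begin{equation}\label{eq:escape}
\liminf_{k\to\infty}\|d\Gamma(Q)^{1/2}\psi_k\|^2\geq\tfrac12.
\end{equation}
In particular $Q\neq0$, so $\se(\omega)\neq\emptyset$.

Let $\delta$ be the distance from $\mu$ to $\sigma(H^\mp)+\se(\omega)$. For $h\in\Ran Q_r$ we have $a(h)\psi_k\in\cK_\mp$, and Lemma \ref{L:comm} gives
\[
\delta\|a(h)\psi_k\|\leq\|(H+\lambda_r-\mu)a(h)\psi_k\|\leq\|a(h)(H-\mu)\psi_k\|+\|a((\omega-\lambda_r)h)\psi_k\|.
\]
Take the $\ell^2$-norm as $h$ runs through orthonormal bases of all the spaces $\Ran Q_r$. Since $\sum_r(\omega-\lambda_r)Q_r(\omega-\lambda_r)\leq\eps^2$, the result is
\[
\delta\|d\Gamma(Q)^{1/2}\psi_k\|\leq\|N^{1/2}(H-\mu)\psi_k\|+\eps\|N^{1/2}\psi_k\|.
\]
The first term on the right tends to $0$. By \eqref{eq:escape} we get $\delta\leq\eps\sqrt{\Lambda/m}$, and so $\delta=0$. The set $\sigma(H^\mp)+\se(\omega)$ is closed, being a sum of two closed sets which are bounded from below. Hence it contains $\mu$.
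\end{proof}

\section{The HVZ theorem}
For $m>0$, Theorem \ref{T:general} follows from Lemmas \ref{L:easy} and \ref{L:hard}. For $m=0$ it follows from Lemma \ref{L:massless}, because then $0\in\se(\omega)\subset[0,\infty)$.

By Proposition \ref{P:sa}, $H_\eta$ is the Friedrichs extension of its restriction to $\cC$. So Theorem \ref{T:HVZ} is proved when $m=0$ and when the model is stable. By Proposition \ref{P:structure}, the next lemma covers the remaining case. It also shows that \eqref{eq:HVZ} fails there, since the right sides of \eqref{eq:HVZ} are contained in $[E_\eta+m,\infty)$.

\begin{lem}
Assume Hypothesis \ref{H1}. If $m>0$ and the model is critical, then $\sigma(F_{\pm\eta})=\sigma(H_\eta)=[E_\eta,\infty)$.
\end{lem}

\begin{proof}
Let $g_0=\omega^{-1}f_2$, $h=ig_0$ and $\pi=\varphi(h)$. By \eqref{eq:invariance}, $H_\eta$ commutes with $e^{-it\pi}=W(tg_0)$. The unitary operator $\operatorname{sign}(\pi)$ thus commutes with $H_\eta$, and it anticommutes with $\Pi$. Hence $\sigma(F_\eta)=\sigma(F_{-\eta})=\sigma(H_\eta)$.

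By \eqref{eq:critical} we have $q(g+tg_0)=q(g)$ for real $t$. Any $g\in\cD(\omega)$ can be written as $g'+tg_0$ with $x_2(g')=0$, and then $q(g)=\langle g',\omega g'\rangle\geq m\|g'\|^2$. So $x_u^2\leq Cq$ whenever $x_u(g_0)=0$. This applies to $u=h$ and to $u=if_2$, and Lemma \ref{L:form} gives
\begin{equation}\label{eq:pi}
\pi^2+\varphi(if_2)^2+\sum_{j\neq2}|\varphi_j|^j\leq C(H_\eta+C).
\end{equation}
Since $x_2(h)=0$, the difference $W(sh)^*H_\eta W(sh)-H_\eta$ equals
\[
s\varphi(if_2)+s^2\langle h,\omega h\rangle+\sum_{j\neq2}\alpha_j\sigma_x^j\big((\varphi_j+sx_j(h))^j-\varphi_j^j\big)
\]
on the common core $\cC$. For $|s|\leq1$ it lies between $\pm C|s|(H_\eta+C)$ by \eqref{eq:pi}. Thus $W(sh)^*H_\eta W(sh)\to H_\eta$ in norm resolvent sense as $s\to0$.

Suppose some $\mu>E_\eta$ is not in $\sigma(H_\eta)$. Then $P=1_{(-\infty,\mu)}(H_\eta)$ is nonzero, and $P_s=W(sh)^*PW(sh)$ tends to $P$ in norm. The range of $P$ reduces $\pi$, and $\pi$ is bounded on it by \eqref{eq:pi}. Let $b$ be the maximum of the spectrum of $\pi$ on $\Ran P$.

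We have $W(sh)^*\pi W(sh)=\pi+2s\|h\|^2$. So $\Ran P_s$ also reduces $\pi$, and the maximum of the spectrum of $\pi$ there is $b-2s\|h\|^2$. For $s<0$ it follows that $\Ran P_s$ contains a unit vector in $\Ran1_{(b,\infty)}(\pi)$. This vector is orthogonal to $\Ran P$. Hence $\|P_s-P\|\geq1$ for all $s<0$, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T:unique}}
As in \cite{HH} and \cite{DM}, we use positivity. Under Hypothesis \ref{H2} one can identify $\cF_b(\cH)$ with $L^2(Q)$, where $Q$ is a probability space, such that the following hold (see \cite[Appendix E]{DM} and \cite[Chapter I]{Simon}). The vacuum is the function $1$, each $\varphi_j$ is multiplication by a Gaussian variable, and $\cN\subset L^4$. The semigroup $e^{-tT}$ is positivity improving, and $e^{-t(T+N)}$ is a strongly continuous contraction semigroup on $L^4$.

\begin{proof}[Proof of parts \textup{(1)} and \textup{(2)}]
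We may assume $\eta<0$, since the case $\eta=0$ is trivial and $H_\eta\cong F_\eta\oplus F_{-\eta}$. Diagonalising $\sigma_x$ identifies $\cK$ with $L^2(\{\pm1\}\times Q)$. Here $\sigma_z$ flips the first variable, and $(1,0)\otimes\Omega$ is a positive constant. We have $H_\eta=G+U$ on $\cC$, where $G=\eta\sigma_z+T$ generates a positivity improving semigroup and $U$ is multiplication by a real function in $L^4$.

Let $\phi\in\cD(T^{1/2})\cap L^4$. The vectors $e^{-\eps(T+N)}\phi\in\cC$ converge to $\phi$ in both of these spaces as $\eps\to0$. So $\phi$ is in the form domain of $H_\eta$, and the quadratic forms satisfy
\[
H_\eta[\phi]=G[\phi]+\int U|\phi|^2.
\]
By the Beurling--Deny criterion \cite[Theorem XIII.50]{RS}, a semibounded operator generates a positivity preserving semigroup exactly when $\phi\mapsto|\phi|$ does not increase its form. Applying this to $G$, we get $H_\eta[|\phi|]\leq H_\eta[\phi]$ for $\phi\in\cC_0$. The inequality extends to the form domain by lower semicontinuity. Hence $e^{-tH_\eta}$ is positivity preserving.

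Suppose an indicator function $1_B$ commutes with $H_\eta$. It then commutes with $H_\eta-U1_{\{|U|\leq k\}}$ for each $k$. These operators converge to $G$ on the common core $\cC_0$, hence in strong resolvent sense. So $1_B$ commutes with $G$, which forces $1_B=0$ or $1_B=1$.

By the Perron--Frobenius theorem \cite[Theorem XIII.43]{RS}, a ground state of $H_\eta$ is therefore unique up to a scalar and can be chosen strictly positive. It is an eigenvector of $\Pi$ and is not orthogonal to $(1,0)\otimes\Omega\in\cK_+$. So it lies in $\cK_+$, where $H_\eta$ acts as $F_\eta=F_{-|\eta|}$. This proves (1).

If $m>0$ and the model is not critical, then $E_\eta$ is an isolated eigenvalue by Theorem \ref{T:HVZ}. By (1) it is not in $\sigma(F_{|\eta|})$, so $E_\eta=\cE_{-|\eta|}<\cE_{|\eta|}$. In the other cases $\cE_{-|\eta|}=\cE_{|\eta|}$ by Theorem \ref{T:HVZ}(2).
\end{proof}

\begin{proof}[Failure without Hypothesis \ref{H2}]
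Let $\cH=\CC$, $\omega=1$ and $\varphi=\varphi(1)$. For $z\in\CC$ put $c=2\re z$ and consider
\begin{align*}
F_0&=N+\varphi(z+4c^3)+6c^2\varphi^2+4c\varphi^3+\varphi^4\\
&=W(z)^*(N+\varphi^4)W(z)-|z|^2-c^4.
\end{align*}
This is a stable model with $n=2$. The quartic oscillator $N+\varphi^4$ has a simple normalised ground state $\psi$. The eigenvalue equation shows that $\psi$ is not the exponential of a quadratic polynomial. By Hudson's theorem \cite{Hudson}, the Wigner function of such a state is negative somewhere.

Up to a positive factor and a linear change of variables, this Wigner function is $w(z)=\langle W(z)^*\psi,\Gamma(-1)W(z)^*\psi\rangle$. Pick $z$ with $w(z)<0$. First order perturbation theory gives $\cE_\eta=\cE_0+\eta w(z)+O(\eta^2)$. So $\cE_\eta<\cE_{-\eta}$ for small $\eta>0$, and (2) fails.

Fix such an $\eta$. At $z=0$ Hypothesis \ref{H2} holds, so the opposite strict inequality is true there. The energies are continuous in $z$, and hence $\cE_\eta=\cE_{-\eta}$ for some $z$. The spectrum is discrete, so $E_\eta$ is then a degenerate eigenvalue and (1) fails.
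\end{proof}

\section{Proof of Theorem \ref{T:GS}}
Write $H=H_\eta$ and $E=E_\eta$. In the critical case every eigenspace of $H$ is invariant under the unitaries $W(tg_0)$, which tend weakly to $0$ as $t\to\infty$. So $H$ has no eigenvalue of finite multiplicity. By Proposition \ref{P:structure} we may assume from now on that the model is stable. We use the notation of Appendix \ref{A:pull} and the elementary bound
\begin{equation}\label{eq:res}
\sup_{t\geq0}\frac{(t+1)^{1/2}}{t+s}\leq\frac{\max\{1,s\}^{1/2}}{s},\qquad s>0.
\end{equation}

\begin{proof}[Proof of part \textup{(1)}]
For $\mu\in[0,1]$ let $H_{(\mu)}$ be the Hamiltonian with $\omega+\mu$ in place of $\omega$. It is stable. Its ground state energy $E_{(\mu)}$ decreases to $E$ as $\mu\to0$, because $\cC_0$ is a common core. For $\mu>0$ it has a ground state by Theorem \ref{T:HVZ}. We claim that the set of all normalised ground states of all $H_{(\mu)}$, $\mu\in[0,1]$, is precompact.

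Let $\psi$ belong to this set. Lemma \ref{L:pull} gives $a(k)\psi=\sum_jf_j(k)\xi_j(\omega(k))$, where
\[
\xi_j(t)=-j\alpha_j(H_{(\mu)}-E_{(\mu)}+\mu+t)^{-1}\sigma_x^j\varphi_j^{j-1}\psi.
\]
By \eqref{eq:formstable} we have $|\varphi_j|^{j-1}\leq C(H_{(\mu)}-E_{(\mu)}+1)$ uniformly in $\mu$. With \eqref{eq:res} this gives
\[
\|\xi_j(t)\|\leq C(1+t^{-1}),\qquad\|\xi_j'(t)\|\leq Ct^{-1}(1+t^{-1}),
\]
uniformly in $\mu$ and $\psi$. In particular $\|N^{1/2}\psi\|\leq C$ by Hypothesis \ref{H3}.

Let $\eps>0$. Choose a compact interval $\Delta\subset(0,\infty)$ such that
\[
\|(1+\omega^{-1})1_{\RR\setminus\Delta}(\omega)f_j\|\leq\eps\quad\text{for all }j.
\]
Partition $\Delta$ into finitely many intervals $\Delta_r$ on which every $\xi_j$ varies by at most $\eps$. This can be done independently of $\mu$ and $\psi$. Let $P$ be the projection onto the span of the vectors $1_{\Delta_r}(\omega)f_j$. As an element of $\cH\otimes\cK$, the function $k\mapsto a(k)\psi$ is within $C\eps$ of $\Ran P\otimes\cK$. Therefore
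\[
\|(1-\Gamma(P))\psi\|\leq\|d\Gamma(1-P)^{1/2}\psi\|\leq C\eps,
\]
and \eqref{eq:compact} proves the claim.

The claim shows that $\ker(H-E)$ has finite dimension. It also gives a sequence $\mu\to0$ along which ground states of $H_{(\mu)}$ converge to a unit vector $\psi$. In the limit $\langle(H-E)\phi,\psi\rangle=0$ for all $\phi\in\cC_0$, so $H\psi=E\psi$.
\end{proof}

Fix a normalised ground state $\psi$. Put $\beta=\frac{n}{n+1}=\frac1{2\gamma}$ and $\|\phi\|_*=\|(H-E+1)^{1/2}\phi\|$. For an orthogonal projection $P$ on $\cH$ define the factorial moments
\[
M_\ell(P)=\langle\psi,d\Gamma(P)(d\Gamma(P)-1)\cdots(d\Gamma(P)-\ell+1)\psi\rangle=\|(P^{\otimes\ell}\otimes1)\psi_\ell\|^2\in[0,\infty].
\]
Let $\delta$, $w_r$ and $h_r$ be as in Appendix \ref{A:pull}, and set $G=\sum_r|w_r|$. Then $|f_j|\leq CG$ and $(1+\omega^{-1})G\in L^2$. We treat bosons in $\cM_>=\{\omega\geq\delta\}$ and $\cM_<=\{\omega<\delta\}$ separately.

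\begin{lem}\label{L:hardbosons}
Let $P_>=1_{[\delta,\infty)}(\omega)$. Then $M_\ell(P_>)\leq C^\ell(\ell!)^{2\beta}$ for all $\ell\geq1$.
\end{lem}

\begin{proof}
Let $u_\ell$ and $v_\ell$ be the $L^2(\cM_>^\ell)$-norms of $\|\psi_\ell(k)\|$ and $\|\psi_\ell(k)\|_*$. Then $u_0=v_0=1$ and $M_\ell(P_>)=u_\ell^2\leq v_\ell^2$. Since $\delta\,d\Gamma(P_>)\leq T$, equation \eqref{eq:formstable} gives $u_\ell\leq Cv_{\ell-1}$.

For $1\leq p\leq j$ we have $|t|^{j-p}\leq(1+|t|^j)^{1-p/2n}$. Hölder's inequality and \eqref{eq:formstable} therefore give
\[
|\langle\phi,\sigma_x^j\varphi_j^{j-p}\phi'\rangle|\leq C(\|\phi\|_*\|\phi'\|_*)^{1-p/2n}(\|\phi\|\|\phi'\|)^{p/2n},\qquad\phi,\phi'\in\cD(H).
\]
Take the inner product of \eqref{eq:pull} with $\psi_\ell(k)$, where $k\in\cM_>^\ell$. The left side is at least $\delta\|\psi_\ell(k)\|_*^2$. On the right we apply the last estimate. Using $\|\cdot\|\leq\|\cdot\|_*$ we first get
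\[
\|\psi_\ell(k)\|_*\leq C\sum_{S\neq\emptyset}\prod_{i\in S}G(k_i)\,\|\psi_{\ell-|S|}(k_{S^c})\|_*,
\]
so $v_\ell<\infty$ by induction. Keeping the full estimate and integrating with Hölder's inequality, we then get
\begin{equation}\label{eq:recursion}
v_\ell^2\leq C\sum_{p=1}^{\min\{\ell,2n\}}\ell^p(v_\ell v_{\ell-p})^{1-p/2n}(u_\ell u_{\ell-p})^{p/2n}.
\end{equation}

Let $R\geq1$, and suppose $\ell$ is the least index with $v_\ell>R^\ell(\ell!)^\beta$. For $1\leq p\leq\min\{\ell,2n\}$ we then have
\[
v_{\ell-p}\leq C\ell^{-p\beta}v_\ell,\qquad u_\ell\leq CR^{-1}\ell^{-\beta}v_\ell,\qquad u_{\ell-p}\leq C\ell^{-(p+1)\beta}v_\ell,
\]
with $C$ independent of $\ell$ and $R$. For $p=\ell$ the last bound holds because $\ell\leq2n$ and $v_\ell>1$. Insert these bounds in \eqref{eq:recursion}. The power of $\ell$ in term $p$ is $p(1-\beta-\beta/n)=0$, so $1\leq CR^{-1/2n}$. For large $R$ this is false, and hence no such $\ell$ exists.
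\end{proof}

For soft bosons the energy does not control the number. Here we use the modified annihilation operators $b(k)$, which commute with the interaction.

\begin{lem}\label{L:softbosons}
There are an orthogonal projection $P_<$ and $\kappa>0$ such that $P_<+P_>\geq2\kappa$ and $M_\ell(P_<)\leq C^\ell\ell!$ for all $\ell\geq1$.
\end{lem}

\begin{proof}
For $k\in\cM_<$ we have $\|c(k)\phi\|\leq CG(k)\|\phi\|_*$. On $\cM_<^\ell$ we have $s(k)\leq\ell$. So \eqref{eq:pullb} and \eqref{eq:res} give
\[
\|\chi_\ell(k)\|_*\leq C\sqrt\ell\,\sum_{i=1}^\ell\frac{\omega(k_i)}{s(k)}\,\frac{G(k_i)}{\omega(k_i)}\,\|\chi_{\ell-1}(k_{\{i\}^c})\|_*.
\]
The weights $\omega(k_i)/s(k)$ sum to $1$. By induction,
\begin{equation}\label{eq:soft}
\|\chi_\ell(k)\|_*\leq C^\ell\sqrt{\ell!}\,\prod_{i=1}^\ell\frac{G(k_i)}{\omega(k_i)}\qquad\text{on }\cM_<^\ell.
\end{equation}
Define $B:\cH\to L^2(\cM_<)$ by $(Bg)(k)=g(k)-\sum_rw_r(k)\langle h_r,g\rangle$. Then $\chi_\ell=(B^{\otimes\ell}\otimes1)\psi_\ell$ on $\cM_<^\ell$, in each particle sector. We have $B^*u=u-\sum_r\langle w_r,u\rangle h_r$, and the $h_r$ are supported in $\cM_>$. Hence $\|B^*u\|\geq\|u\|$, so $B^*B$ dominates the projection $P_<$ onto the closed subspace $\Ran B^*$. Integrating the square of \eqref{eq:soft} now bounds $M_\ell(P_<)$.

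Finally, $\Ran P_<+\Ran P_>=\cH$. So the map $(g,g')\mapsto P_<g+P_>g'$ is onto, and its adjoint is bounded from below. This says that $P_<+P_>\geq2\kappa$ for some $\kappa>0$.
\end{proof}

\begin{proof}[Proof of part \textup{(2)}]
For each $r$, one of the projections $P\in\{P_<,P_>\}$ satisfies $\langle\psi^{(r)},d\Gamma(P)\psi^{(r)}\rangle\geq\kappa r\|\psi^{(r)}\|^2$. The function $(t-\ell)_+^\ell$ is convex and nondecreasing, and it is at most $t(t-1)\cdots(t-\ell+1)$ on the nonnegative integers. Since $2\beta\geq1$, Jensen's inequality and Lemmas \ref{L:hardbosons} and \ref{L:softbosons} give
\[
(\kappa r-\ell)_+^\ell\|\psi^{(r)}\|^2\leq M_\ell(P)\leq(C\ell^{2\beta})^\ell.
\]
Take $\ell=\lfloor c_0r^\gamma\rfloor$, with $c_0>0$ so small that $\ell\leq\kappa r/2$ and $C\ell^{2\beta}\leq\kappa r/(2e)$ for all $r$. Then $\|\psi^{(r)}\|^2\leq e^{1-c_0r^\gamma}$, so $\psi\in\cD(e^{cN^\gamma})$ for $c<c_0/2$.
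\end{proof}

\begin{proof}[Proof of part \textup{(3)}]
Let $X=\varphi_{2n}$, $Y=\varphi(if_{2n})$, $t_\ell=\|X^\ell\psi\|$ and $s_\ell=\|Y^\ell\psi\|$. By part (2) and the eigenvalue equation, $\psi$ and $T\psi$ lie in $\cS$. As $[T,X]=a^\dagger(\omega f_{2n})-a(\omega f_{2n})$, it follows that $X^\ell\psi\in\cC$ for all $\ell$. Since $X$ commutes with the interaction,
\[
\langle X^\ell\psi,(H-E)X^\ell\psi\rangle=\tfrac12\langle\psi,[X^\ell,[T,X^\ell]]\psi\rangle=\ell^2\langle f_{2n},\omega f_{2n}\rangle t_{\ell-1}^2.
\]
By \eqref{eq:formstable} this gives $t_{\ell+n}\leq C(t_\ell+\ell t_{\ell-1})$ for $\ell\geq1$. Using $(\ell+n)!\geq\ell^{n+1}(\ell-1)!$, induction yields $t_\ell\leq C^\ell(\ell!)^{1/(n+1)}=C^\ell(\ell!)^{1-\beta}$.

Suppose $\psi\in\cD(e^{cN^\gamma})$ for every $c$. We have $\sup_{t\geq0}t^{\ell/2}e^{-ct^\gamma}\leq c^{-\beta\ell}(\ell!)^\beta$, and $\beta>\frac12$ because $n\geq2$. So \eqref{eq:Nbound} gives $s_\ell\leq C_\eps\eps^\ell(\ell!)^\beta$ for every $\eps>0$.

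Split off the mode $\CC f_{2n}$ and write $\cK=L^2(\RR)\otimes\cK'$, where $X$ and $Y$ are nonzero multiples of position and momentum. Let $u\in L^2(\RR)$ be a coefficient of $\psi$ with respect to an orthonormal basis of $\cK'$. Using $\|x^\ell u\|_1\leq C\|(1+|x|)x^\ell u\|_2$ and the same bound for $\hat u$, we find
\[
\iint|u(x)\hat u(y)|e^{|xy|}\,dx\,dy\leq\sum_{\ell\geq0}\frac{C^{\ell+1}}{\ell!}(t_\ell+t_{\ell+1})(s_\ell+s_{\ell+1})<\infty.
\]
Beurling's theorem \cite{Hormander} states that an integrable function for which this integral is finite vanishes. Hence $\psi=0$, which is a contradiction.
\end{proof}

\appendix
\section{Pointwise annihilation operators}\label{A:pull}
By the spectral theorem we may take $\cH=L^2(\cM,dk)$ with a $\sigma$-finite measure, and $\omega$ a strictly positive function. Following \cite[Appendix D]{DM}, we work in the space of all sequences $\phi=(\phi^{(r)})$ with $\phi^{(r)}\in\CC^2\otimes\cH^{\otimes_sr}$, without any summability condition. Creation and annihilation operators act on this space componentwise. For almost every $k$ we also define
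\[
(a(k)\phi)^{(r)}=\sqrt{r+1}\,\phi^{(r+1)}(k,\cdot).
\]
Let $\widehat\cD$ consist of the sequences with all components in $\cD(T)$. It is invariant under $a(k)$, for almost every $k$, and under $a(h)$ for $h\in\cD(\omega)$. All annihilation operators commute. Direct computation in each component gives, almost everywhere,
\begin{equation}\label{eq:CCR}
\begin{gathered}
a(k)\varphi(u)=\varphi(u)a(k)+u(k),\\
a(k)T=(T+\omega(k))a(k),\qquad a(h)T=Ta(h)+a(\omega h),
\end{gathered}
\end{equation}
where the second line holds on $\widehat\cD$.

Let $w_1,\dots,w_d$ be a basis of the complex span of the $f_j$. For $\delta\in(0,1)$ small enough, $1_{[\delta,1/\delta]}(\omega)$ is injective on this span. Fix such a $\delta$ and choose $h_r\in\Ran1_{[\delta,1/\delta]}(\omega)$ with $\langle h_r,w_r\rangle=1$ and $\langle h_r,w_{r'}\rangle=0$ for $r\neq r'$. Define
\[
b(k)=a(k)-\sum_rw_r(k)a(h_r),\qquad c(k)=\sum_rw_r(k)a\big((\omega-\omega(k))h_r\big).
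\]
By \eqref{eq:CCR},
\begin{equation}\label{eq:CCRb}
b(k)\varphi_j=\varphi_jb(k),\qquad b(k)T=(T+\omega(k))b(k)-c(k).
\end{equation}
For $k=(k_1,\dots,k_\ell)$ and $\psi\in\cK$ put
\[
s(k)=\sum_{i=1}^\ell\omega(k_i),\qquad\psi_\ell(k)=a(k_1)\cdots a(k_\ell)\psi,\qquad\chi_\ell(k)=b(k_1)\cdots b(k_\ell)\psi.
\]
For $S\subset\{1,\dots,\ell\}$, let $k_{S^c}$ be the tuple with the entries indexed by $S$ removed.

\begin{lem}\label{L:pull}
Assume the model is stable and $H_\eta\psi=E\psi$. For each $\ell\geq1$ and almost every $k\in\cM^\ell$, both $\psi_\ell(k)$ and $\chi_\ell(k)$ lie in $\cD(H_\eta)$, and
\begin{align}
(H_\eta-E+s(k))\psi_\ell(k)&=-\sum_{j=1}^{2n}\sum_{1\leq|S|\leq j}\frac{\alpha_j\,j!}{(j-|S|)!}\prod_{i\in S}f_j(k_i)\,\sigma_x^j\varphi_j^{j-|S|}\psi_{\ell-|S|}(k_{S^c}),\label{eq:pull}\\
(H_\eta-E+s(k))\chi_\ell(k)&=\sum_{i=1}^\ell c(k_i)\chi_{\ell-1}(k_{\{i\}^c}).\label{eq:pullb}
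\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:CCR} and \eqref{eq:CCRb}, both identities hold componentwise. We prove the rest by induction on $\ell$, starting from $\psi_0=\chi_0=\psi\in\cD(H_\eta)$.

Let $\phi\in\cD(H_\eta)$. By Proposition \ref{P:sa}, the sequences $a(h_r)\phi$, $a(\omega h_r)\phi$ and $\varphi_j^p\phi$ for $p\leq j$ lie in $\cK$. So does $a(k)\phi$ for almost every $k$, because $\int\omega(k)\|a(k)\phi\|^2dk=\|T^{1/2}\phi\|^2$ is finite.

The induction hypothesis and Fubini's theorem now show that $\psi_\ell(k)$, $\chi_\ell(k)$ and both right sides lie in $\cK$ for almost every $k$. Testing the componentwise identities against $\cC_0$, we see that $\psi_\ell(k)$ and $\chi_\ell(k)$ lie in the domain of $(H_\eta|_{\cC_0})^*$. By Proposition \ref{P:sa} this adjoint is $H_\eta$.
\end{proof}

\end{document}
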